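\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremp}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}

\title{The $(p,q)$ theorem for the diameter:\\ full range and growth rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the fractional Helly theorem and the $(p,q)$ theorem for the diameter in $\rr^d$ hold for $(d+1)$-tuples, with an arbitrarily small loss $\delta$ and polynomial bounds. We also estimate the number of segments of length $1-\delta$ that the $(p,q)$ theorem requires. Its exponent in $1/\delta$ is always strictly larger than $(d-1)/2$, and the excess is $e^{-\Theta_d(q)}$.
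\end{abstract}

\section{Introduction}

A quantitative Helly-type theorem deduces that many convex sets have a large intersection from the same information about small subfamilies. The subject goes back to B\'ar\'any, Katchalski and Pach \cite{BKP}, who measured size by volume or by diameter and found that $2d$-tuples must be checked in $\rr^d$. Here we are concerned with the diameter versions of the fractional Helly theorem \cite{KL} and of the $(p,q)$ theorem of Alon and Kleitman \cite{AK}.

Throughout, $d\ge2$. A finite family of convex sets in $\rr^d$ satisfies the \emph{diameter $(p,q)$ condition} if its members have diameter at least one and, among any $p$ of them, some $q$ have an intersection of diameter at least one. A segment \emph{pierces} a set if it is contained in it. Let $c(p,q,d,\delta)$ be the least number such that every family with this condition can be pierced by that many segments of length at least $1-\delta$.

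\begin{theoremp}[Sober\'on {\cite[Thm.~1.1]{Sob}}]
If $p\ge q\ge 2d$ and $0<\delta<1$, then $c(p,q,d,\delta)$ is finite.
\end{theoremp}

Sober\'on also showed that some loss of diameter is unavoidable. Frankl, Jung and Tomon \cite[Thm.~1.5]{FJT}, with an observation of Dillon, reached $q\ge d+1$. However, their segments only have length $v(d)$, a small constant which in the volumetric case they estimate by the reciprocal of a tower of height $O(d)$. Dillon \cite{Dil} later improved the weak $\eps$-nets used in such theorems, also with a loss depending on $d$. Our first result has both the full range of $q$ and an arbitrarily small loss. We write $C_d$ for a constant depending only on $d$, not always the same.

\begin{theorem}[$(p,q)$ theorem for diameter]\label{thm-pq}
If $p\ge q\ge d+1$ and $0<\delta<1$, then $c(p,q,d,\delta)\le (p/\delta)^{C_d}$.
\end{theorem}

The range cannot be extended. Indeed, take many hyperplanes in general position, thicken them so little that no $d+1$ meet, and dilate the picture until every $d$ of them contain a common unit segment. Theorem \ref{thm-pq} rests on the next result, which improves in the same way on \cite[Thm.~4.1]{Sob} and \cite[Thm.~1.4]{FJT}.

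\begin{theorem}[Fractional Helly for diameter]\label{thm-frac}
Let $0<\alpha\le1$ and $0<\delta\le1/2$. Let $\ff$ be a family of $N\ge d+1$ convex sets in $\rr^d$ in which at least $\alpha\binom{N}{d+1}$ of the $(d+1)$-tuples have an intersection of diameter at least one. Then some segment of length $1-\delta$ pierces at least $(\alpha\delta)^{C_d}N$ members of $\ff$.
\end{theorem}

It remains to understand how $c(p,q,d,\delta)$ grows as $\delta\to0$. The obvious candidate is $\delta^{-(d-1)/2}$. This is the order of the number of directions needed to measure a diameter with error $\delta$, and of the Helly number for a loss of $\delta$ \cite[Thm.~3.1]{Sob}. It turns out to be too small for every $p$ and $q$, but the error in the exponent decays exponentially with $q$.

\begin{theorem}[Growth rate]\label{thm-rate}
Let $p\ge q\ge d+1$. As $\delta\to0$,
\[
c(p,q,d,\delta)=\Omega_{q,d}\Big(\delta^{-\frac{d-1}{2}\left(1+6^{-q}\right)}\Big)
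\]
and
\[
c(p,q,d,\delta)=O_{p,d}\Big(\delta^{-\frac{d-1}{2}\left(1+C_d\,2^{-q/(110d^2)}\right)}\Big).
\]
\end{theorem}

The case $p=q$ strengthens \cite[Cor.~1.2]{Sob}.

\begin{corollary}
Let $0<\delta\le1/2$. If every $d+1$ or fewer members of a finite family of convex sets in $\rr^d$ have an intersection of diameter at least one, the family can be split into at most $\delta^{-C_d}$ parts whose intersections have diameter at least $1-\delta$. The bound cannot be replaced by $O(\delta^{-(d-1)/2})$, even if $d+1$ is replaced by any larger fixed number.
\end{corollary}

Section \ref{sec-width} deals with the width in a fixed direction, and section \ref{sec-pq} deduces Theorems \ref{thm-pq} and \ref{thm-frac}. The two halves of Theorem \ref{thm-rate} are proved in sections \ref{sec-upper} and \ref{sec-lower}. Section \ref{sec-remarks} contains a remark on the volume and the questions we leave open.

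\section{Results for fixed direction width}\label{sec-width}

Families may have repeated members. In all upper bounds we assume that the sets are compact, which costs only a factor of two in $\delta$. To see this, choose a segment of length $1-\delta/2$ in each intersection of diameter at least one, replace each set by the convex hull of the chosen segments it contains, and rescale.

Fix a probability distribution on a finite family of compact convex sets. A \emph{sample} is a random member, and different samples are independent. We use the following standard form of the fractional Helly theorem.

\begin{lemma}\label{lem-lex}
If $q>D$ samples in $\rr^D$ intersect with probability at least $\alpha$, then some point lies in a sample with probability at least $\big(\alpha/\binom qD\big)^{1/(q-D)}$.
\end{lemma}

\begin{proof}
Let $\beta$ be the largest probability of containing a given point. If the samples intersect, the lexicographic minimum of their intersection is also that of some $D$ of them \cite[Section 8.1]{Mat}, and the others contain it. Hence $\alpha\le\binom qD\beta^{q-D}$.
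\end{proof}

We call the last coordinate $x_n$ of $\rr^n$ the \emph{height}. A convex set \emph{spans} $[a,b]$ if it has points at heights $a$ and $b$. Mart\'inez-Sandoval, Rold\'an-Pensado and Rubin \cite{MRR} used the fact that a convex set meeting all members of a non-intersecting family must cross one of a few hyperplanes. We need a single hyperplane that is crossed at two distant heights.

\begin{lemma}\label{lem-two}
Let $\phi_1,\dots,\phi_k$ be affine functions on $\rr^n$ with sum zero. There is a list of $O_k(1)$ hyperplanes with the following property. If $X,Y$ are compact convex sets and each $\phi_i$ is positive somewhere on $X$ and somewhere on $Y$, then a hyperplane in the list meets both $X$ and $Y$.
\end{lemma}

\begin{proof}
Put the hyperplanes $\phi_i=0$ in the list, and assume that none of them works. Let $I$ be the set of $i$ such that $\phi_i$ vanishes somewhere on $X$, and let $J$ be its complement. Then $\phi_j>0$ on $X$ for $j\in J$, and $\phi_i>0$ on $Y$ for $i\in I$. Since the functions sum to zero, $I$ and $J$ are non-empty. The function $\phi=\sum_{i\in I}\phi_i$ is negative on $X$ and positive on $Y$. Set
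\[
\xi_i=\phi_i/\phi\quad(i\in I),\qquad \zeta_j=-\phi_j/\phi\quad (j\in J),
\]
so that $\sum\xi_i=\sum\zeta_j=1$. Each $\xi_i$ is positive on $Y$ and negative somewhere on $X$. The same holds for each $\zeta_j$ with $X$ and $Y$ exchanged. Let $\eps=1/(3k^2)$. For all choices of $I$, $i$, $j$ and $g\in\eps\zz\cap[0,3]$, add to the list the equations $\xi_i=g$, $\zeta_j=g$ and $\xi_i+\zeta_j=g$ multiplied by $\phi$, whenever they define hyperplanes.

Fix $x\in X$ and $y\in Y$, and let $m_i=\max_X\xi_i$. A point of $X$ with $\xi_i<0$ shows that $\sum_{i'\ne i}m_{i'}>1$. This holds for every $i\in I$, so $\sum m_i\ge1+1/k$. Thus some $i$ satisfies
\[
\xi_i(X)\supset[0,\xi_i(y)+3\eps].
\]
If $\xi_i(Y)$ contains one of the two multiples of $\eps$ enclosing $\xi_i(y)$, we are done. So we may assume that $|\xi_i-\xi_i(y)|\le\eps$ on $Y$. Symmetrically, we may assume that some $j$ satisfies $\zeta_j(Y)\supset[0,\zeta_j(x)+3\eps]$ and $|\zeta_j-\zeta_j(x)|\le\eps$ on $X$.

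With $s=\xi_i(y)+\zeta_j(x)\in[0,2]$, the function $\xi_i+\zeta_j$ now takes every value in $[s+\eps,s+2\eps]$ on both $X$ and $Y$. This interval contains a multiple of $\eps$. In each case the function used is non-constant on $X$ or on $Y$, so its equation does define a hyperplane.
\end{proof}

\begin{lemma}\label{lem-cross}
Let $0<\delta\le1/4$ and let $L_1,\dots,L_k\subset\rr^n$ be non-empty compact convex sets whose intersection does not span $[\delta,1-\delta]$. There are an interval $I$ of length $1-\delta$ and a list of $O_k(\delta^{-2})$ hyperplanes with the following property. If $M$ is compact and convex and each $M\cap L_i$ spans $[0,1]$, then $M\cap\Pi$ spans $I$ for some $\Pi$ in the list.
\end{lemma}

\begin{proof}
After a reflection if needed, $\bigcap L_i$ misses $\{x_n\le\delta\}$. We take $I=[0,1-\delta]$. Strictly separate $L_1\times\dots\times L_k$ from $\{(x,\dots,x):x_n\le\delta\}$. This gives affine functions $\phi_i$, positive on $L_i$, with $\sum\phi_i=\kappa(x_n-\delta)$ for some $\kappa\ge0$. We may take $\kappa\in\{0,1\}$.

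Let $X$ and $Y$ be the slices of $M$ at heights $0$ and $1-\delta$. Each $\phi_i$ is positive somewhere on each of them. If $\kappa=0$, Lemma \ref{lem-two} applies.

If $\kappa=1$, some $\phi_j$ is at most $-\delta/k$ at a point of $X$, so $\phi_j(X)\supset[-\delta/k,0]$. Since $M$ has a point at height one, $Y$ contains a translate of $\delta X$. Thus the interval $\phi_j(Y)$ has length at least $\delta^2/k$. If $\phi_j>1$ on $Y$, replace $\phi_j$ by $\phi_j-(x_n-\delta)$ and apply Lemma \ref{lem-two}. Otherwise $\phi_j(Y)$ meets $[0,1]$, so it contains a multiple $g\in[-1,2]$ of $\delta^2/k$. Then the hyperplane $\phi_j=gx_n/(1-\delta)$ meets $X$ and $Y$. The list consists of the hyperplanes obtained from all $j$ and $g$.
\end{proof}

\begin{lemma}\label{lem-fixed}
Let $0<\delta\le1/2$. Suppose that the intersection of $n$ samples in $\rr^n$ spans a fixed interval of length $\ell$ with probability at least $\alpha$. Then some segment spanning an interval of length $(1-\delta)\ell$ pierces a sample with probability at least $(\alpha\delta)^{C_n}$.
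\end{lemma}

\begin{proof}
We may assume that the interval is $[0,1]$. We use induction on $n$, the case $n=1$ being trivial. Let $k=2n-1$. Take samples $L_1,\dots,L_k$, and let $M$ be the intersection of $n-1$ further samples. By Jensen's inequality, the event $E$ that every $M\cap L_i$ spans $[0,1]$ has probability at least $\alpha^k$.

Suppose first that $\bigcap L_i$ spans $[\delta/2,1-\delta/2]$ with probability at least $\alpha^k/2$. Replace each set by the product of its slices at these two heights, a convex set in $\rr^{2n-2}$. Lemma \ref{lem-lex} gives the segment.

Otherwise we can fix $L_1,\dots,L_k$ so that their intersection does not span this interval and $E$ has conditional probability at least $\alpha^k/2$. By Lemma \ref{lem-cross}, there is a hyperplane $\Pi$ such that $M\cap\Pi$ spans a fixed interval of length $1-\delta/2$ with probability $\Omega_n(\alpha^k\delta^2)$. This hyperplane is not horizontal, so we can identify it with $\rr^{n-1}$ preserving heights. Apply the induction hypothesis, with $\delta/2$, to the sections of the sets by $\Pi$.
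\end{proof}

One more sample allows us to drop the assumption that the interval is fixed. The \emph{$v$-width} of a compact convex set $K$ is the length of the interval $\{\ip xv:x\in K\}$.

\begin{theorem}[Fractional Helly for $v$-width]\label{thm-width}
Let $v\in\rr^d$ be a unit vector and $0<\delta\le1/2$. If the intersection of $d+1$ samples has $v$-width at least $\ell>0$ with probability at least $\alpha$, then some segment of $v$-width $(1-\delta)\ell$ pierces a sample with probability at least $(\alpha\delta)^{C_d}$.
\end{theorem}

\begin{proof}
Let $v$ be vertical. For a $d$-tuple of samples, let $J$ be the interval of those $h$ for which its intersection spans $[h,h+\ell]$. Set $\beta=\max_h\Pr(h\in J)$ and $T=\lceil(2/\alpha)^d\rceil$. Using quantiles of the left endpoint of $J$, choose at most $T$ cut points so that each complementary open interval $G$ has
\[
\pi_G:=\Pr(\emptyset\ne J\subset G)\le1/T.
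\]

If $d+1$ samples have an intersection of $v$-width at least $\ell$, the intervals $J$ of their $d$-tuples have a common point. So either one of these intervals contains a cut point, or all of them lie in the same $G$. By the Loomis--Whitney inequality for product measures, the latter has probability at most $\sum_G\pi_G^{(d+1)/d}\le T^{-1/d}\le\alpha/2$. Therefore $(d+1)T\beta\ge\alpha/2$, and $\beta=\Omega_d(\alpha^{d+1})$. Lemma \ref{lem-fixed} finishes the proof.
\end{proof}

\section{Fractional and $(p,q)$ results for the diameter}\label{sec-pq}

As in \cite{Sob}, we pass from widths to diameters by discretising the directions. For $0<\ell\le4$, let $V_\ell$ be a maximal $(\sqrt\ell/2)$-separated subset of $S^{d-1}$. It has $O_d(\ell^{-(d-1)/2})$ elements. For each unit vector $u$ there is $v\in V_\ell$ with $|u-v|\le\sqrt\ell/2$, that is, $\ip uv\ge1-\ell/8$. From now on,
\[
m=\delta^{-(d-1)/2}.
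\]

\begin{proof}[Proof of Theorem \ref{thm-frac}]
We prove the statement for samples from any distribution. This suffices, since $d+1$ uniform samples from $\ff$ are distinct with probability $\Omega_d(1)$. Suppose that $d+1$ samples have an intersection of diameter at least one with probability at least $\alpha$. For some $v\in V_\delta$, the intersection has $v$-width at least $1-\delta/8$ with probability $\Omega_d(\alpha/m)$. Apply Theorem \ref{thm-width} with $\delta/2$.
\end{proof}

Following Dillon and Sober\'on \cite{DS}, we regard segments as points of $\rr^{2d}$. For a unit vector $v$ and $1\le\lambda\le4/\delta$, let
\[
S(K,v,\lambda)=\{(x,y)\in K\times K:\ \ip{y-x}{v}\ge1-\delta,\ |y-x|\le1+2\lambda\delta\},
\]
and $S(K,v)=S(K,v,1)$. These sets are convex, and their points are segments of length at least $1-\delta$ piercing $K$. Expanding the square shows that
\begin{equation}\label{eq-near}
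\ip zv\ge1-\delta,\quad |z|\le1+2\lambda\delta\quad\Longrightarrow\quad|z-v|\le6\sqrt{\lambda\delta}.
\end{equation}

The next lemma is the argument of Alon and Kleitman, with some care about the number of directions. It uses the weak $\eps$-net theorem \cite{ABFK}: for every finitely supported probability measure on $\rr^D$, there are $O_D(\eps^{-D-1})$ points that meet all convex sets of measure at least $\eps$.

\begin{lemma}\label{lem-lp}
Let $\ff$ be a finite family such that, for each $K\in\ff$, the set $S(K,v)$ is non-empty for at most $m'$ directions $v\in V_\delta$. Suppose that for every distribution on $\ff$ there are $v\in V_\delta$ and $s\in\rr^{2d}$ with $\Pr(s\in S(K,v))\ge\beta$. Then $\ff$ is pierced by $O_d(m'\beta^{-2d-2})$ segments of length at least $1-\delta$.
\end{lemma}

\begin{proof}
By the minimax theorem, there are finitely supported measures $\nu_v$ on $\rr^{2d}$, with masses $|\nu_v|$ adding up to one, such that $\sum_v\nu_v(S(K,v))\ge\beta$ for all $K\in\ff$. Call $v$ heavy if $|\nu_v|\ge\beta/(2m')$. There are at most $2m'/\beta$ heavy directions. For each $K$ the other directions contribute at most $\beta/2$ to the sum, so some heavy $v$ has $\nu_v(S(K,v))\ge\beta|\nu_v|/2$. Take a weak $(\beta/2)$-net for each heavy $v$, and discard the segments shorter than $1-\delta$.
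\end{proof}

Among any $pq$ samples from a family with the diameter $(p,q)$ condition, either $q$ are equal or $p$ are distinct. Hence
\begin{equation}\label{eq-sample}
\Pr(\text{$q$ samples have an intersection of diameter at least one})\ge\binom{pq}{q}^{-1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-pq}]
We may assume that $q=d+1$. By \eqref{eq-sample} and the version of Theorem \ref{thm-frac} for samples, every distribution has a segment of length $1-\delta/2$ that pierces a sample with probability at least $\beta=(\delta/p)^{C_d}$. If $v\in V_\delta$ is closest to its direction, the segment lies in $S(K,v)$ whenever it pierces $K$. Apply Lemma \ref{lem-lp} with $m'=|V_\delta|$.
\end{proof}

\section{Upper bound on the growth rate}\label{sec-upper}

The plan is to choose members of the family one at a time, each avoiding nets built from the previous ones. The volumes of the sets $S(\cdot,v)$ of their intersections must then drop. A large drop is possible only in few directions, and in those directions we can afford finer nets, which force a still larger drop.

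In this section $B$ is the unit ball, $\delta$ is a small power of $1/4$, and $\mu(K,v,\lambda)$ and $\mu(K,v)$ are the volumes of $S(K,v,\lambda)$ and $S(K,v)$. A convex body is a compact convex set with non-empty interior, and $\Delta K=K-K$.

\begin{lemma}\label{lem-compare}
Let $1\le\lambda_1,\lambda_2\le\lambda\le4/\delta$, and let $v_1,v_2$ be unit vectors with $|v_1-v_2|\le10\sqrt{\lambda\delta}$. If $\Delta L$ contains a vector $z_0$ with $\ip{z_0}{v_2}\ge1-\delta/2$ and $|z_0|\le1+\lambda_2\delta$, then
\[
\mu(L,v_1,\lambda_1)\le(300\lambda)^{2d}\mu(L,v_2,\lambda_2).
\]
\end{lemma}

\begin{proof}
Let $(x,y)\in S(L,v_1,\lambda_1)$ and $z=y-x$. By \eqref{eq-near}, $|z-v_2|\le16\sqrt{\lambda\delta}$. Since $|z|\ge1-\delta$, this gives $\ip z{v_2}\ge1-129\lambda\delta$. Consequently, the homothety of ratio $1/(300\lambda)$ centred at a pair in $L\times L$ with difference $z_0$ maps $S(L,v_1,\lambda_1)$ into $S(L,v_2,\lambda_2)$.
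\end{proof}

Let $h_K$ be the support function of $K$. For any $u\in\rr^d$ and $t>0$, consider the cap
\[
C_K(u,t)=\{x\in K:\ip xu\ge h_K(u)-t\}.
\]
For $s\ge1$, this cap contains a copy of $C_K(u,st)$ scaled by $1/s$. The following lemma says that two nested bodies have comparable caps in most of the directions where they nearly touch. Its proof is a dual form of the covering by Macbeath regions \cite{ELR}. For a related count of the caps of a single body by their volume, see \cite{AAFM}.

\begin{lemma}\label{lem-caps}
Let $K\subset L$ be convex bodies and $t,\eps>0$. Outside a set of measure $O_d(\eps)$, every $u\in S^{d-1}$ with $h_L(u)\le h_K(u)+t$ satisfies
\[
\Delta C_L(u,t)\subset\eps^{-1}\big(\Delta C_K(u,t)+tB\big).
\]
\end{lemma}

\begin{proof}
For $u\in\rr^d$, let $\|\cdot\|_u$ be the support function of $t^{-1}\Delta C_K(u,t)+B$. It is a norm, and its unit ball $\Sigma(u)$ lies in $B$ and contains a ball of radius independent of $u$. Let $y\in K$ maximise $\ip\cdot u$. If $x\in K$ and $s=\ip{y-x}u$, convexity gives $|\ip{x-y}w|\le\max(s,t)\|w\|_u$. For $\|w\|_u\le1/2$ it follows that
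\begin{equation}\label{eq-affine}
h_K(u+w)\le\ip y{u+w}+t/2,
\end{equation}
and that $C_K(u+w,t)\subset C_K(u,2t)$ and $C_K(u,t)\subset C_K(u+w,2t)$. In particular, the norms at $u$ and $u+w$ differ by a factor of at most two.

Choose a maximal set of points $u_i\in B$ such that the sets $u_i+\frac1{10}\Sigma_i$ are disjoint, where $\Sigma_i=\Sigma(u_i)$. Then $\sum\vol\Sigma_i=O_d(1)$. For any $u\in B$, the set $u+\frac1{10}\Sigma(u)$ meets some $u_i+\frac1{10}\Sigma_i$. The norms at $u$ and $u_i$ then differ by a factor of at most four, so $u\in u_i+\frac12\Sigma_i$. Let $y_i\in K$ maximise $\ip\cdot{u_i}$, and put
\[
P_i=\{u\in u_i+\tfrac12\Sigma_i:\ h_L(u)\le\ip{y_i}u+2t\}.
\]
These sets are convex. By \eqref{eq-affine}, they cover all $u\in B$ with $h_L(u)\le h_K(u)+t$.

The points $u\in P_i$ with $u+\eps\Sigma_i\not\subset P_i$ have volume $O_d(\eps)\vol\Sigma_i$. Indeed, after a linear map we have $B\subset\Sigma_i\subset\sqrt dB$ by John's theorem, and these points lie within $\sqrt d\,\eps$ of the boundary of $P_i$, whose surface area is $O_d(1)$.

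Let $u$ be any other point of $P_i$. For $x\in C_L(u,t)$ and $w\in\eps\Sigma_i$, we have $\ip{x-y_i}{u+w}\le2t$ and $\ip{x-y_i}u\ge-t$, so $\ip{x-y_i}w\le3t$. Hence the support function of $\Delta C_L(u,t)$ is at most
\[
6t\eps^{-1}\|\cdot\|_{u_i}\le12t\eps^{-1}\|\cdot\|_u.
\]
This is the required inclusion with $12/\eps$ in place of $1/\eps$, for $u\in B$ outside a set of volume $O_d(\eps)$. Finally, let $u$ be a unit vector. The inclusion at any $su$ with $1/2\le s\le1$ implies the inclusion at $u$ with twice the constant. Polar coordinates and a rescaling of $\eps$ give the lemma.
\end{proof}

We will twice use that a convex body containing no ball of radius $\eta$ has width $O_d(\eta)$ in some direction, which follows from John's theorem. Put $a=5d^2$.

\begin{lemma}\label{lem-few}
Let $K\subset L\subset2B$ be convex bodies, $1\le\lambda\le4/\delta$ and $\sqrt\delta\le\eta\le1$. Let $V(K,L,\lambda,\eta)$ be the set of $v\in V_\delta$ such that
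\begin{itemize}
\item[(i)] $\Delta K$ contains a unit vector $z_0$ with $|z_0-v|\le\sqrt\delta/2$,
\item[(ii)] every $z\in\Delta L$ with $\ip zv\ge1-\delta$ has $|z|\le1+\lambda\delta$, and
\item[(iii)] $\mu(K,v)\le(\eta/\lambda)^a\mu(L,v)$.
\end{itemize}
Then $|V(K,L,\lambda,\eta)|=O_d(\eta m)$.
\end{lemma}

\begin{proof}
We may assume that $\eta$ is small in terms of $d$. If $K$ contains no ball of radius $\eta$, then (i) confines $v$ to a band of width $O_d(\eta)$ around a great sphere, and we are done. So suppose that $K$ contains such a ball. Let $v$ satisfy (i)--(iii), and note that $\mu(K,v)>0$ by (i). Let $u$ be any unit vector with $|u-v|\le\frac1{50}\sqrt{\delta/\lambda}$.

By (ii) and \eqref{eq-near}, every $z\in\Delta L$ with $\ip zv\ge1-\delta$ satisfies $|\ip z{u-v}|\le\delta/8$. In particular, $\ip{z_0}u\ge1-\delta/4$. Conversely, every $z\in\Delta L$ with $\ip zu\ge1-3\delta/4$ has $\ip zv\ge1-\delta$. Otherwise, the point $z'\in[z_0,z]$ with $\ip{z'}v=1-\delta$ would have $\ip{z'}{u-v}\ge\delta/4$.

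Thus the $u$-widths of $K$ and $L$ lie in $[1-\delta/4,1+\lambda\delta]$. With $t=3\lambda\delta\le12$, we obtain $h_L(\pm u)\le h_K(\pm u)+t$ and
\begin{align*}
S(L,v)&\subset C_L(-u,t)\times C_L(u,t),\\
S(K,v,\lambda)&\supset C_K(-u,\delta/4)\times C_K(u,\delta/4).
\end{align*}
The second inclusion and Lemma \ref{lem-compare} give
\[
\vol C_K(-u,t)\,\vol C_K(u,t)\le C_d\lambda^{4d}\mu(K,v).
\]

Apply Lemma \ref{lem-caps} with $\eps=\eta\lambda^{-d}$, and suppose that neither $u$ nor $-u$ is exceptional. Each $C_K(\pm u,t)$ contains a copy of $K$ scaled by $t/12$, so $tB\subset(6/\eta)\Delta C_K(\pm u,t)$. The Rogers--Shephard inequality $\vol\Delta C\le\binom{2d}d\vol C$ then yields
\[
\vol C_L(\pm u,t)\le C_d(\eps\eta)^{-d}\vol C_K(\pm u,t).
\]
Altogether,
\[
\mu(L,v)\le C_d\,\eta^{-4d}\lambda^{2d^2+4d}\mu(K,v)\le C_d(\lambda/\eta)^{4d^2}\mu(K,v).
\]
For small $\eta$ this contradicts (iii).

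So the whole neighbourhood of $v$ considered above lies in a fixed set of measure $O_d(\eps)$. These neighbourhoods are disjoint and have measure $\Omega_d(\lambda^{-(d-1)/2}/m)$ each, which proves the bound.
\end{proof}

For a convex body $U\subset\rr^{2d}$ and $b\ge1$, a \emph{$b$-net} is a subset of $U$ that meets every compact convex subset of $U$ of volume at least $\vol(U)/b$. There is one with $O_d(b\log 2b)$ points. This follows from the $\eps$-net theorem \cite{HW} for ellipsoids, because every convex body contains an ellipsoid with an $\Omega_d(1)$ fraction of its volume. For a set of volume zero we use the empty net.

\begin{lemma}\label{lem-lists}
Let $r=11a=55d^2$, $q\ge6r$ and $\gamma=8\cdot2^{-q/(2r)}$. Let $\delta$ be small in terms of $d$ and $q$, and let $\rho=\delta^{1/(8d)}$. To each sequence of fewer than $q$ convex bodies in $2B$ one can assign a list of $O_{d,q}(m\delta^{-2\gamma})$ segments of length at least $1-11\delta$, so that the following holds.

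If $K_1,\dots,K_q\subset2B$ are convex bodies that each contain a ball of radius $\rho$, and their intersection is a convex body of diameter at least one, then some $K_{j+1}$ is pierced by the list of $(K_1,\dots,K_j)$.
\end{lemma}

\begin{proof}
Write $L_j=K_1\cap\dots\cap K_j$ and $L_j^+=\bigcap_{i\le j}(K_i+\delta B)$, and let $\Lambda=\log_2(1/\delta)$. Below, $\lambda\in[1,4/\delta]$ and $\eta\in[\sqrt\delta,1]$ range over powers of two, and $i<i'\le j$ range over all pairs of indices. If $L_j$ is a convex body, the list of $(K_1,\dots,K_j)$ has the following three parts; otherwise it is empty.
\begin{itemize}
\item[(A)] For each $v\in V_{\lambda\delta}$, a $(\lambda^{1/2}\delta^{-\gamma})$-net of $S(L_j,v,\lambda)$.
\item[(B)] For each $v\in V(L_{i'},L_i,\lambda,\eta)$, a $(1/\eta)$-net of $S(L_j,v)$.
\item[(C)] For each $v\in V(L_{i'},L_i,\lambda,\sqrt\delta)$, take a $\delta^{-1/4}$-net of $S(L_j^+,v)$. For each $(x,y)$ in it, include all pairs of points of the grid $(\rho\delta/d)\zz^d$ within $5\delta$ of $x$ and $y$, respectively.
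\end{itemize}
Each pair in (C) is replaced by $O_d(\rho^{-2d})=O_d(\delta^{-1/4})$ pairs. By Lemma \ref{lem-few}, the whole list has $O_{d,q}(m\delta^{-\gamma}\Lambda^3)$ segments.

Suppose that no $K_{j+1}$ is pierced by the preceding list. Then, for every $b$-net in (A) or (B), the corresponding volume drops by a factor of at least $b$ from $L_j$ to $L_{j+1}$. The same is true in (C), from $L_j^+$ to $L_{j+1}^+$. Indeed, if $x\in K_{j+1}+\delta B$, then $K_{j+1}$ contains a ball of radius $\rho\delta$ within $5\delta$ of $x$, and this ball contains a grid point.

Fix a unit vector $z_0\in\Delta L_q$ and $v\in V_\delta$ with $|z_0-v|\le\sqrt\delta/2$. Put $s=\lfloor(q-1)/r\rfloor-1$ and $M_k=L_{1+kr}$ for $0\le k\le s+1$. Let $\lambda_k\ge1$ be the least power of two for which (ii) of Lemma \ref{lem-few} holds with $L=M_k$, so $\lambda_k\le4/\delta$. For $k\ge1$, define
\[
D_k=\log_2\frac{\mu(M_{k-1},v)}{\mu(M_k,v)}.
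\]
By (A) with $\lambda=1$,
\begin{equation}\label{eq-low}
D_k\ge r\gamma\Lambda\ge r.
\end{equation}

Next we show that
\begin{equation}\label{eq-slack}
r\log_2\lambda_k\le4D_k.
\end{equation}
We may assume that $\lambda=\lambda_k>1$. There is $z\in\Delta M_k$ with $\ip zv\ge1-\delta$ and $1+\lambda\delta/2<|z|\le1+\lambda\delta$. Let $v'\in V_{\lambda\delta}$ be closest to $z/|z|$. Then $\ip z{v'}\ge(1+\lambda\delta/2)(1-\lambda\delta/8)\ge1$, and $|v-v'|\le7\sqrt{\lambda\delta}$ by \eqref{eq-near}. Use Lemma \ref{lem-compare} with $z$, then (A) $r$ times, and then Lemma \ref{lem-compare} with $z_0$:
\begin{align*}
\mu(M_k,v)&\le(300\lambda)^{2d}\mu(M_k,v',\lambda)\\
&\le(300\lambda)^{2d}\lambda^{-r/2}\delta^{\gamma r}\mu(M_{k-1},v',\lambda)\\
&\le(300\lambda)^{4d}\lambda^{-r/2}\delta^{\gamma r}\mu(M_{k-1},v).
\end{align*}
As $r\ge16d$ and $\delta$ is small, the last factor in front of $\mu(M_{k-1},v)$ is at most $\lambda^{-r/4}$. This proves \eqref{eq-slack}.

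Now let $1\le k\le s-1$ and $E_k=D_{k+1}/a-\log_2\lambda_k$. By definition,
\[
v\in V(M_{k+1},M_k,\lambda_k,2^{-e})\quad\text{whenever }0\le e\le\min(E_k,\Lambda/2).
\]
If $E_k\ge\Lambda/2$, then (C) applies in the $r$ steps following $M_{k+1}$, and $\mu(L_q^+,v)=O_d(\delta^{r/4})$. But $L_q^+$ contains the balls of radius $\delta/4$ around two points with difference $z_0$, so $\mu(L_q^+,v)=\Omega_d(\delta^{2d})$. This is impossible. Therefore $E_k<\Lambda/2$, and
\begin{equation}\label{eq-high}
D_{k+1}\le2a\Lambda.
\end{equation}
If $E_k\ge0$, then (B) applies in the same $r$ steps with $\eta=2^{-\lfloor E_k\rfloor}$. So in all cases $D_{k+2}\ge r(E_k-1)$. With \eqref{eq-low} and \eqref{eq-slack}, this gives
\[
D_{k+2}\ge11D_{k+1}-4D_k-r\ge10D_{k+1}-4D_k.
\]

In particular, $D_{k+1}\ge D_k/2$ implies $D_{k+2}\ge2D_{k+1}$. Thus the sequence $D_2,\dots,D_s$ first shrinks by a factor of at least two per step, then makes at most one other step, and afterwards at least doubles at each step. By \eqref{eq-low} and \eqref{eq-high}, any two of its terms have ratio at most $1/\gamma$. Hence
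\[
s-2\le2\log_2(1/\gamma)+1=q/r-5.
\]
This contradicts $s\ge q/r-2$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm-rate}]
For $q<330d^3$ the bound follows from Theorem \ref{thm-pq}, so let $q\ge330d^3$. It is enough to pierce the family with $O_{p,d}(m\delta^{-2\gamma})$ segments of length at least $1-11\delta$, for $\delta$ a small power of $1/4$.

By Theorem \ref{thm-pq} with loss $1/2$, the family splits into $O_{p,d}(1)$ subfamilies, each with a common point. Consider one of them and move its common point to the origin. If a compact convex set contains the origin and has diameter at least one, then so does its intersection with $B$. We may therefore intersect all sets with $B$. We then add $\eps B$ to each set. By compactness, a bound that does not depend on $\eps$ passes to the limit $\eps\to0$. So we may assume that the sets lie in $2B$ and that the intersections given by the $(p,q)$ condition are convex bodies.

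First consider the subfamily of sets that contain no ball of radius $\rho$. For such a set $K$, \eqref{eq-near} shows that $S(K,v)$ is non-empty for only $O_d(\rho m)$ directions $v\in V_\delta$. For any distribution on this subfamily, \eqref{eq-sample} gives a direction $v\in V_\delta$ for which the sets $S(K,v)$ of $q$ samples intersect with probability $\Omega_{p,d}(1/m)$. By Lemmas \ref{lem-lex} and \ref{lem-lp}, the subfamily is pierced by
\[
O_{p,d}\big(\rho m\cdot m^{(2d+2)/(q-2d)}\big)=O_{p,d}(m)
\]
segments, where we used $q-2d\ge8d(d^2-1)$.

Among the remaining sets, choose distinct members $K_1,K_2,\dots$ greedily. Each new member must avoid being pierced by the lists of Lemma \ref{lem-lists} for all subsequences of fewer than $q$ earlier members. That lemma and the $(p,q)$ condition show that we cannot choose $p$ members. When the process stops, at most $2^p$ lists, together with one segment for each chosen member, pierce all the remaining sets.
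\end{proof}

\section{Lower bound on the growth rate}\label{sec-lower}

We construct a family in which every $q$ members contain a common diameter of the unit sphere, and which has a member avoiding any prescribed small set of points. The use of random labels together with a domination property is inspired by the constructions of Sgall \cite{Sga} for labelled tournaments and of Matou\v{s}ek \cite{Mat01} for $d$-intervals.

Digraphs as in the next lemma were shown to exist by Anbalagan et al.\ \cite{AHL}, using a theorem of Haight. We need a bound on their size, so we give a direct construction.

\begin{lemma}\label{lem-digraph}
For $q\ge1$ and $l\ge2$, there is a digraph $H$ with $\log|H|=O_q(l^q\log l)$, where $|H|$ is its number of vertices, such that $H$ has no directed cycle of length at most $q$ (loops included), and for every set of at most $l$ vertices some vertex has arcs to all of them.
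\end{lemma}

\begin{proof}
The vertices are the sequences $(X_0,\dots,X_q)$ of subsets of $\{0,1,\dots,ql^q\}$ such that $|X_0|=1$, and $|X_i|\le l^i$ and $X_0\cap X_i=\emptyset$ for $i\ge1$. Draw an arc from $X$ to $X'$ if $X'_i\subset X_{i+1}$ for all $0\le i<q$. A cycle of length $i\le q$ through $X$ would give $X_0\subset X_i$, which is excluded. Given at most $l$ vertices, let $X_{i+1}$ be the union of their $i$-th sets, and choose $X_0$ disjoint from $X_1,\dots,X_q$.
\end{proof}

Let $n=d-1$ and let $s$ be a large integer. For $1\le j\le q$, put $s_j=s^{3^{j-1}}$ and $a_j=s_j^n$. These numbers satisfy
\begin{equation}\label{eq-product}
\prod_{j\le i<r}a_i^{2}=a_r/a_j\qquad(1\le j\le r\le q).
\end{equation}
Let $G=s_q^{4q+3}$ and $Z=G^n=a_q^{4q+3}$. The \emph{zones} are the $Z$ translates of $\{0,\dots,s_q^2-1\}^n$ by the vectors of $2s_q^2\{0,\dots,G-1\}^n$. Their union $\Omega$ has $Za_q^2$ points.

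For each $j$, split every zone into $a_qa_j$ cubes of side $s_q/s_j$, called \emph{$j$-cells}. A \emph{$j$-pattern} is the union of all $j$-cells of a zone that differ from a given one by a vector of $s_qs_j\zz^n$. The $j$-patterns split each zone into $a_j^2$ parts of equal size. Call $P\subset\Omega$ \emph{small} if
\[
|P|\le\frac{Za_qa_1}{24q^{q+1}}.
\]

\begin{lemma}\label{lem-patterns}
If $s$ is large in terms of $q$ and $d$, one can assign to each small set $P$ a set $Y(P)\subset\Omega$ so that
\begin{itemize}
\item in each zone there are $j$ and a $j$-pattern such that $Y(P)$ consists there of the $j$-cells of that pattern which miss $P$, and
\item any $q$ of the sets $Y(P)$, not necessarily distinct, have a common point.
\end{itemize}
\end{lemma}

\begin{proof}
Let $k=a_q^4$, and take $H$ from Lemma \ref{lem-digraph} with $l=q^3k$. For large $s$ we have $\log_2|H|\le a_q^{4q+1}$. We call the vertices of $H$ labels. For each label $b$ and zone $z$, choose a level $j(b,z)\in\{1,\dots,q\}$ and a point $\omega(b,z)\in z$, uniformly and independently. Put $M_r=q^{-q}Za_1/a_r$, so that $M_r\ge M_q\ge q^{-q}a_q^{4q+2}$.

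Let $(b_1,\dots,b_r)$ be distinct labels, with $1\le r\le q$. A zone $z$ is \emph{aligned} if, for each $i\le r$, we have $j(b_i,z)=i$ and the points $\omega(b_i,z)$ and $\omega(b_r,z)$ lie in the same $i$-pattern. By \eqref{eq-product}, the expected number of aligned zones is at least $M_r$. By Chernoff's bound, every such sequence has at least $M_r/2$ aligned zones, except with probability $q|H|^qe^{-M_q/8}=o(1)$ as $s\to\infty$.

Now let $P$ be small, $1\le j\le r\le q$, and let $(b_j,\dots,b_r)$ be distinct labels. A zone $z$ is \emph{spoiled} if the $j$-cell of $\omega(b_r,z)$ meets $P$ and, for $j\le i<r$, the points $\omega(b_i,z)$ and $\omega(b_r,z)$ lie in the same $i$-pattern. By \eqref{eq-product}, the expected number of spoiled zones is at most
\[
\frac{|P|}{a_qa_j}\cdot\frac{a_j}{a_r}\le\frac{M_r}{24q}.
\]
Call the sequence \emph{bad} for $(P,j,r)$ if at least $M_r/(4q)$ zones are spoiled. This is at least six times the mean, so by Chernoff's bound it has probability at most $2^{-M_q/(4q)}$. These events are independent for disjoint sequences. Thus the probability that some $(P,j,r)$ has $k$ pairwise disjoint bad sequences is at most
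\[
q^2\,2^{Za_q^2}\big(|H|^q2^{-M_q/(4q)}\big)^k=o(1),
\]
since $Za_q^2=a_q^{4q+5}$ and $kM_q\ge q^{-q}a_q^{4q+6}$.

Fix an outcome avoiding both failures. For each small $P$ and each $(j,r)$, take a maximal collection of disjoint bad sequences. Let $X(P)$ be the set of labels used for all $(j,r)$. It has at most $l$ elements and meets every sequence that is bad for $P$. Choose a label $b=b(P)$ with arcs to all of $X(P)$. In the zone $z$, let $Y(P)$ consist of the $j$-cells that miss $P$ in the $j$-pattern of $\omega(b,z)$, where $j=j(b,z)$.

Consider $q$ small sets. Their distinct labels induce an acyclic subgraph of $H$. Order these labels as $b_1,\dots,b_r$ so that there is no arc from $b_j$ to $b_i$ when $i\ge j$. If one of our sets $P$ has label $b_j$, then $(b_j,\dots,b_r)$ avoids $X(P)$, so it is not bad for $(P,j,r)$. The $q$ sets therefore spoil fewer than $M_r/4$ zones in total, and some aligned zone $z$ is spoiled by none of them. The point $\omega(b_r,z)$ lies in all $q$ sets $Y(P)$.
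\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm-rate}]
Let $\eps=1/(4dGs_q^2)$ and $\delta=(\eps s_q/8)^2$. Then $|\eps\omega|\le1/2$ for $\omega\in\Omega$, and $m=(32d)^nZa_q$. Map $\Omega$ to $S^{d-1}$ by
\[
f(\omega)=\big(\eps\omega,\sqrt{1-|\eps\omega|^2}\big).
\]
For each small $P$, let $K(P)$ be the convex hull of $f(Y(P))\cup-f(Y(P))$. Any $q$ of these sets contain two common antipodal unit vectors. After scaling by $1/2$, they satisfy the diameter $(p,q)$ condition for all $p\ge q$.

Say that $x\in\rr^d$ is \emph{close} to a $j$-cell $Q$ if $x$ or $-x$ lies within $\eps s_q/(4s_j)$ of $\conv f(Q)$. Projecting to the first $n$ coordinates shows that a point is close to at most $2q3^n$ cells, counting all levels.

We claim that every $x\in K(P)$ with $|x|\ge1-\delta$ is close to one of the cells that form $Y(P)$. Write $x=\sum t_ix_i$ as a convex combination of points of $\pm f(Y(P))$. Then
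\[
\sum t_i|x_i-x|^2=1-|x|^2\le2\delta.
\]
So some $x_i$, say $x_1$, is within $\sqrt{2\delta}$ of $x$. Replacing $x$ by $-x$ if needed, we have $x_1\in f(Q)$ for one of the cells $Q$ forming $Y(P)$. Let $j$ be its level.

The cell $Q$ is at distance at least $s_qs_j/2$ from the rest of $Y(P)$. Hence each $x_i\notin f(Q)$ is at distance at least $\theta=\eps s_qs_j/2=4s_j\sqrt\delta$ from $x_1$, and at least $\theta/2$ from $x$. Summing over these points only,
\[
\sum t_i\le8\delta/\theta^2\le1/2,\qquad\sum t_i|x_i-x|\le4\delta/\theta.
\]
It follows that the weighted average of the points $x_i\in f(Q)$ lies within $8\delta/\theta=\eps s_q/(4s_j)$ of $x$. This proves the claim.

Suppose that $T$ segments of length at least $2(1-\delta)$ pierce all the sets $K(P)$. Each has an endpoint of norm at least $1-\delta$. Form a set $P$ by taking one point from every cell close to one of these $T$ endpoints. If $P$ were small, the claim would show that $K(P)$ contains none of the endpoints, because the cells forming $Y(P)$ miss $P$. So $P$ is not small, and
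\[
T=\Omega_{q,d}(Za_qa_1)=\Omega_{q,d}\Big(m^{1+1/((4q+4)3^{q-1})}\Big).
\]
We have $(4q+4)3^{q-1}\le6^q$. Finally, $c(p,q,d,\delta)$ is monotone in $\delta$, and the values of $\delta$ given by consecutive integers $s$ have bounded ratio. The bound therefore holds for all small $\delta$.
\end{proof}

\section{Remarks and open problems}\label{sec-remarks}

Sober\'on asked in \cite[Question 5.1]{Sob} whether a family in which every $2d$ sets have an intersection of volume at least one can be split into boundedly many parts with intersections of volume at least $1-\delta$. The answer is positive, even under the volumetric $(p,d+1)$ condition. This case is easier than the diameter, and follows from the results and the compactness argument of \cite{FJT}.

By \cite[Thm.~1.3]{FJT} and John's theorem, such a family splits into $O_{p,d}(1)$ parts, each containing a common ellipsoid of volume $\Omega_d(1)$. In one part, apply a volume-preserving affine map that turns the ellipsoid into a ball centred at the origin. There is $R=R(d)$ such that $\vol(K\cap RB)\ge1$ for every member $K$: either $K\subset RB$, or $K\cap RB$ contains a long cone over the ball. The convex bodies in $RB$ of volume at least one form a compact set in the Hausdorff metric. So there is a finite list of bodies of volume at least $1-\delta$, depending only on $d$ and $\delta$, such that every member contains one of them.

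Theorem \ref{thm-rate} determines the excess over $(d-1)/2$ only up to the constant in $e^{-\Theta_d(q)}$. We have not found the exact exponent for any value of $q$.

\begin{question}
Does $\log c(p,q,d,\delta)/\log(1/\delta)$ converge as $\delta\to0$? If so, is the limit independent of $p$, and what is it for $q=d+1$?
\end{question}

Our arguments allow the family to be split into several parts, and they give no new bound in the conjecture of B\'ar\'any, Katchalski and Pach \cite{BKP} on the diameter of the intersection of the whole family.

\begin{thebibliography}{99}

\bibitem{ABFK} N. Alon, I. B\'ar\'any, Z. F\"uredi and D. J. Kleitman, \emph{Point selections and weak $\eps$-nets for convex hulls}, Combin. Probab. Comput. \textbf{1} (1992), 189--200.

\bibitem{AK} N. Alon and D. J. Kleitman, \emph{Piercing convex sets and the Hadwiger--Debrunner $(p,q)$-problem}, Adv. Math. \textbf{96} (1992), 103--112.

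\bibitem{AHL} Y. Anbalagan, H. Huang, S. Lovett, S. Norin, A. Vetta and H. Wu, \emph{Large supports are required for well-supported Nash equilibria}, arXiv:1504.03602.

\bibitem{AAFM} R. Arya, S. Arya, G. D. da Fonseca and D. M. Mount, \emph{Optimal bound on the combinatorial complexity of approximating polytopes}, arXiv:1910.14459.

\bibitem{BKP} I. B\'ar\'any, M. Katchalski and J. Pach, \emph{Quantitative Helly-type theorems}, Proc. Amer. Math. Soc. \textbf{86} (1982), 109--114.

\bibitem{Dil} T. Dillon, \emph{Quantitative selection theorems}, arXiv:2508.16965.

\bibitem{DS} T. Dillon and P. Sober\'on, \emph{A m\'elange of diameter Helly-type theorems}, arXiv:2008.13737.

\bibitem{ELR} G. Ewald, D. G. Larman and C. A. Rogers, \emph{The directions of the line segments and of the $r$-dimensional balls on the boundary of a convex body in Euclidean space}, Mathematika \textbf{17} (1970), 1--20.

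\bibitem{FJT} N. Frankl, A. Jung and I. Tomon, \emph{The quantitative fractional Helly theorem}, arXiv:2402.12268.

\bibitem{HW} D. Haussler and E. Welzl, \emph{$\eps$-nets and simplex range queries}, Discrete Comput. Geom. \textbf{2} (1987), 127--151.

\bibitem{KL} M. Katchalski and A. Liu, \emph{A problem of geometry in $\rr^n$}, Proc. Amer. Math. Soc. \textbf{75} (1979), 284--288.

\bibitem{MRR} L. Mart\'inez-Sandoval, E. Rold\'an-Pensado and N. Rubin, \emph{Further consequences of the colorful Helly hypothesis}, Discrete Comput. Geom. \textbf{63} (2020), 848--866.

\bibitem{Mat01} J. Matou\v{s}ek, \emph{Lower bounds on the transversal numbers of $d$-intervals}, Discrete Comput. Geom. \textbf{26} (2001), 283--287.

\bibitem{Mat} J. Matou\v{s}ek, \emph{Lectures on Discrete Geometry}, Springer, 2002.

\bibitem{Sga} J. Sgall, \emph{Solution of a covering problem related to labelled tournaments}, J. Graph Theory \textbf{23} (1996), 111--118.

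\bibitem{Sob} P. Sober\'on, \emph{Helly-type theorems for the diameter}, arXiv:1509.07908.

\end{thebibliography}

\end{document}
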